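# Mixing times of rapidly switched vector fields under Hörmander's condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a differential equation that switches at random between finitely many smooth vector fields, with position-dependent jump rates of order $\lambda$. Benaïm, Le Borgne, Malrieu and Zitt proved that a bracket condition at an accessible point implies exponential convergence in total variation, with unspecified constants. We find the order of the mixing time as $\lambda\to\infty$ when the recurrent set of the averaged flow consists of finitely many hyperbolic equilibria and closed orbits, each containing a point where the bracket condition holds. The order is $\log\lambda$ if the only attractor is an equilibrium, $\lambda^k$ if it is a closed orbit, and exponential if there are several attractors. The integer $k$ is read from Lie brackets and can take any positive value. For a closed orbit we also obtain the exact limit of the distance to equilibrium. Finally, an example shows that hyperbolicity cannot be dropped.

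## 1 Introduction

Randomly switched differential equations are among the simplest piecewise deterministic Markov processes. They describe genes that turn on and off, or populations in a changing environment. In such models the switching is often much faster than the motion, and we ask how long the process then needs to reach equilibrium.

Bakhtin and Hurth [1] showed that a Hörmander condition at an accessible point makes the invariant measure unique and absolutely continuous. Benaïm, Le Borgne, Malrieu and Zitt [6] obtained exponential convergence in total variation, and another sufficient condition was given in [5]. These results rest on compactness and do not estimate the constants. Quantitative rates in Wasserstein distance are known under contraction assumptions [7, 8]. For fast switching, averaging and large deviations are established in [9, 14]. Here we determine how the rate in the theorem of [6] depends on the speed of switching, with no contraction assumption on the switched flows.

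The setting is as follows. Let $E$ be finite, and let $(F^i)_{i\in E}$ be bounded smooth vector fields on $\mathbb R^d$ whose flows leave a compact set $M$ positively invariant. Let $a(x,i,j)\ge0$ be smooth in $x\in\mathbb R^d$ and irreducible for each $x$. The process $Z_t=(X_t,Y_t)$ has generator
$$L_\lambda f(x,i)=F^i(x)\cdot\nabla f(x,i)+\lambda\sum_{j\ne i}a(x,i,j)\big(f(x,j)-f(x,i)\big)$$
and semigroup $P_t=P_t^\lambda$.

The *strong bracket condition* holds at $x$ if the differences $F^i-F^j$ and their iterated brackets with the $F^l$ span $\mathbb R^d$ at $x$. A point is *accessible* if each of its neighbourhoods can be reached from every point of $M$ by following the flows forward. We keep throughout the hypothesis of [6]:

**(A0)** The strong bracket condition holds at some accessible point.

By [6, Theorems 4.5 and 4.6], there is then a unique invariant probability $\pi_\lambda$ on $M\times E$, it is absolutely continuous, and
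$$\Delta_\lambda(t):=\sup_{z\in M\times E}\|P_t(z,\cdot)-\pi_\lambda\|_{TV}\le ce^{-\alpha t}\tag{1.1}$$
for some $c,\alpha>0$ depending on $\lambda$. The distance is normalized to lie in $[0,1]$. Define the mixing time
$$\tau_\lambda=\inf\{t:\Delta_\lambda(t)\le1/4\}.$$
Since $2\Delta_\lambda$ is submultiplicative, $\Delta_\lambda(t)\le2^{-t/\tau_\lambda}$. Conversely, (1.1) forces $\alpha\le\log(4c)/\tau_\lambda$. Thus $1/\tau_\lambda$ is the order of the best exponent in (1.1) when $c$ does not depend on $\lambda$.

Section 2 introduces the averaged flow, our assumptions on it, and weighted coordinates near its equilibria and closed orbits. Section 3 states a minorization that is uniform in $\lambda$, and deduces that saddles and sources are left in logarithmic time.

The main results are in Section 4. Theorem 4.2 shows that $\tau_\lambda\asymp\log\lambda$, $\tau_\lambda\asymp\lambda^k$ or $\log\tau_\lambda\asymp\lambda$, according to the attractors of the averaged flow. In the second case, Theorem 4.3 identifies the limit of $\Delta_\lambda(t\lambda^k)$ and the optimal exponent. Examples follow in Section 5, and the proof of the minorization is completed in Section 6.

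**Remark 1.1 (Diffusions with small noise).** Logarithmic mixing and cutoff near a globally attracting equilibrium are proved in [2, 17]. Logarithmic exit times from saddles go back to [13], and noisy limit cycles are studied in [3, 10]. In particular, [10] obtains phase diffusion on the time scale corresponding to $k=1$. Under a bracket condition alone, the Gaussian approximation may be degenerate, even in the unstable directions of a saddle or along a limit cycle. This is the main difficulty below, and the source of the exponents $k>1$. The exponential regime is classical metastability [14], included to complete the classification.

**Remark 1.2 (What is not covered).** We need smooth rates, whereas [6] only needs continuous ones. We do not identify the constants in the logarithmic and exponential regimes. For chaotic or non-hyperbolic averaged flows we only have the general bounds of Proposition 4.1.

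**Notation.** We put $\varepsilon=\lambda^{-1/2}$ and always assume that $\lambda$ is large. From now on, constants $c,C>0$ may change from line to line and do not depend on $\lambda$. Vector fields act on functions as derivations.

## 2 Averaging and basic properties

### 2.1 The averaged flow

Let $Q(x)$ be the generator on $E$ with rates $a(x,i,j)$, and let $\nu(x)$ be its invariant law. Both $\nu$ and
$$K(x)=\int_0^\infty\big(e^{tQ(x)}-\mathbf 1\otimes\nu(x)\big)\,dt$$
are smooth, and $QKf=-f$ whenever $\nu f=0$. Set
$$\bar F=\sum_i\nu_iF^i,\qquad G^i=F^i-\bar F,\qquad G^i_t=\varphi_t^*G^i,$$
where $\varphi$ is the flow of $\bar F$ and the star denotes the pullback. Then
$$\sum_i\nu_i(\varphi_tx)\,G_t^i(x)=0.\tag{2.1}$$

Start the process at a time $t_0$ and put $\xi_t=\varphi_{-t}(X_t)$, so that $\dot\xi_t=G_t^{Y_t}(\xi_t)$. For smooth $f$, define the corrector $\chi(t,x,i)=\sum_jK_{ij}(\varphi_tx)G_t^jf(x)$. By (2.1),
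$$f(\xi_t)+\varepsilon^2\chi(t,\xi_t,Y_t)-\varepsilon^2\int_{t_0}^t(\partial_s+G_s^{Y_s})\chi(s,\xi_s,Y_s)\,ds\quad\text{is a martingale.}\tag{2.2}$$

**Lemma 2.1 (Averaging).** Fix $T$. Uniformly for $x$ in a compact set and $0<\eta\le1$,
$$\mathbb P_{x,i}\Big[\sup_{t\le T}|X_t-\varphi_tx|\ge\eta\Big]\le Ce^{-c\lambda\eta^2}.$$

*Proof.* Apply (2.2) to the coordinate functions. The martingales have jumps and predictable brackets of size $O(\varepsilon^2)$, so Bernstein's inequality applies. ∎

In particular $\varphi_t(M)\subset M$ for $t\ge0$. Moreover, for fixed $T,\eta,m$ and $X_0\in M$, with probability $1-o(1)$,
$$|X_{t+s}-\varphi_s(X_t)|\le\eta\qquad\text{for all }t\le\lambda^m,\ 0\le s\le T.\tag{2.3}$$

An *$\eta$-pseudo-orbit* is a sequence in $M$ with $|x_{n+1}-\varphi_1x_n|\le\eta$. A point is *chain recurrent* if it lies on a periodic $\eta$-pseudo-orbit for every $\eta>0$. Our two assumptions are the following.

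**(A1)** The chain recurrent set is a finite union of hyperbolic equilibria and hyperbolic closed orbits of $\varphi$, called *critical elements*.

**(A2)** Each critical element contains a point where the strong bracket condition holds.

**Remark 2.2.** Assumption (A1) holds for Morse–Smale flows. If $M$ is a disc in the plane and the $F^i$ point strictly inward, it holds for a $C^1$-open and dense set of families. This follows from Peixoto's theorem [18], since adding one field to all the $F^i$ adds it to $\bar F$. For analytic $F^i$, (A2) follows from (A0): the bracket condition is open, and the rank of the brackets is constant along trajectories [19].

### 2.2 Weights

Fix a critical element $\Lambda$ and a point $q\in\Lambda$ given by (A2). Let $T_0$ be the least period of $\Lambda$, or $T_0=1$ if $\Lambda=\{q\}$. We adapt the privileged coordinates of control theory [4, 12].

Let $\mathfrak g_1$ be the real span of the fields $\partial_t^nG_t^i$, for $t\in\mathbb R$, $n\ge0$ and $i\in E$. Let $\mathfrak g_l$ be the span of the brackets of at most $l$ elements of $\mathfrak g_1$. Each $\mathfrak g_l$ is invariant under $\varphi_t^*$ and under $[\bar F,\cdot]$. Their union contains $F^i-F^j$ and is stable under brackets with $F^i=\bar F+G^i$. Hence $\mathfrak g_r(q)=\mathbb R^d$ for some $r$.

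**Definition 2.3.** The *index* of a closed orbit $\Lambda$ is
$$k=\min\{l\ge1:\bar F(q)\in\mathfrak g_l(q)\}.$$
By invariance under $\varphi_t^*$, it does not depend on $q\in\Lambda$.

Choose fields $e_j\in\mathfrak g_{w_j}$, $1\le j\le d$, so that for each $l$ the vectors $e_j(q)$ with $w_j\le l$ form a basis of $\mathfrak g_l(q)$. Near $q$ we use the coordinates
$$(x^1,\dots,x^d)\mapsto\exp(x^de_d)\circ\dots\circ\exp(x^1e_1)(q),$$
in which $\partial^\beta f(0)=e_1^{\beta_1}\cdots e_d^{\beta_d}f(q)$. With $p=4\,r!$, put
$$\delta_hx=(h^{w_j}x^j)_j,\qquad\|x\|=\Big(\sum_j(x^j)^{p/w_j}\Big)^{1/p},\qquad B_R=\{\|x\|\le R\varepsilon\}.$$
We extend $\|\cdot\|^p$ outside the chart as a smooth positive function. Homogeneity always refers to $\delta_h$. A smooth function has *order at least $n$* if it is $O(\|x\|^n)$.

**Lemma 2.4.** A smooth function $f$ has order at least $n$ if and only if $V_1\cdots V_mf(q)=0$ whenever $m\ge0$, $V_b\in\mathfrak g_{l_b}$ and $\sum l_b<n$.

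*Proof.* By Taylor's formula, order at least $n$ means that $\partial^\beta f(0)=0$ for $\sum\beta_jw_j<n$. So the condition is sufficient.

For the converse, use induction on $m$. Permuting the factors only adds shorter products of the same total weight, which vanish. Each $V_b$ is a combination of the $e_j$ with $w_j\le l_b$ and of an element of $\mathfrak g_{l_b}$ that vanishes at $q$. A product containing a factor of the latter kind is zero, as one sees by moving that factor to the left. The other products can be reordered into some $\partial^\beta f(0)$. ∎

We record three consequences.

First, a field of $\mathfrak g_l$ lowers the order by at most $l$. So $G^i_{t,h}:=h\,\delta_h^*G^i_t$ is smooth in $(h,t,x)$ up to $h=0$. Its value $\hat G_t^i$ at $h=0$ has as $j$-th component a homogeneous polynomial of degree $w_j-1$.

Second, for $T\in T_0\mathbb Z$ the map $\varphi_T$ fixes $q$ and preserves orders. So $\delta_h^{-1}\varphi_T\delta_h$ converges in $C^\infty_{loc}$ to a polynomial diffeomorphism $\hat\varphi_T$.

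Third, for a closed orbit, $\bar F$ lowers the order by at most $k$. Indeed, in $V_1\cdots V_m\bar Ff(q)$ we can move $\bar F$ to the left, since $[\bar F,\mathfrak g_l]\subset\mathfrak g_l$, and then replace it by a field of $\mathfrak g_k$ with the same value at $q$. A Taylor expansion in $s$ now gives
$$\|\varphi_sx\|\le C\big(\|x\|+|s|^{1/k}\big),\qquad|s|\le1.\tag{2.4}$$

### 2.3 An embedded chain

Suppose first that $\Lambda$ is a closed orbit. Some coordinate $x^j$ of weight $k$ satisfies $\bar Fx^j(q)\ne0$. Near $q$, define a smooth phase $\theta$ by $\theta(q)=0$ and $\varphi_{-\theta(x)}(x)\in\{x^j=0\}$. It is a smooth multiple of $x^j$, so it has order at least $k$. If $\Lambda$ is an equilibrium, we put $\theta=0$ and read $\varepsilon^k$ as $0$.

Fix a large multiple $T$ of $T_0$, specified in Section 3.1, and a small compact neighbourhood $\mathcal N$ of $q$. Let $(U_n)$ be independent and uniform on $[0,1]$. As long as $x_n\in\mathcal N$, define
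$$S_0=0,\qquad z_n=(x_n,i_n)=Z_{S_n},\qquad S_{n+1}=S_n+T-\theta(x_n)+\varepsilon^kU_n.$$

The chain $(z_n)$ is a perturbation of the map $g(x)=\varphi_{T-\theta(x)}(x)$. By Section 2.2, $\|g(x)\|\le C\|x\|$, so $\delta_h^{-1}g\delta_h$ converges to a homogeneous polynomial map $\hat g$. Writing $x_{(l)}$ for the block of coordinates of weight $l$, we have
$$\hat g(x)_{(l)}=A_lx_{(l)}+\text{a homogeneous polynomial of degree $l$ in }x_{(1)},\dots,x_{(l-1)}.\tag{2.5}$$
The $A_l$ are the diagonal blocks of the block triangular matrix $Dg(q)$. Its eigenvalues are those of $D\varphi_T(q)$, except that the trivial multiplier of a closed orbit is replaced by $0$. By (A1), none has modulus one. They all lie in the unit disc exactly when $\Lambda$ is attracting.

**Lemma 2.5 (One step).** If $f$ has order at least $n\ge1$, then for $x\in\mathcal N$,
$$\mathbb E_{x,i}|f(x_1)-f(g(x))|^2\le C\varepsilon^2(\|x\|+\varepsilon)^{2n-2}.$$

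*Proof.* Put $\rho=\|x\|+\varepsilon$. Condition on $U_0$ and start the clock at $t_0=\theta(x)-\varepsilon^kU_0$. Then $\|\xi_{t_0}\|\le C\rho$ and $x_1=\varphi_T(\xi_T)$. The functions $\chi$, $\partial_t\chi$ and $G_t^i\chi$ have order at least $(n-2)_+$, so (2.2) gives, for $t\le T$,
$$|\mathbb Ef(\xi_t)-f(\xi_{t_0})|\le C\varepsilon^2\sup_{s\le T}\mathbb E\|\xi_s\|^{(n-2)_+}.\tag{2.6}$$

Take $f=\|\cdot\|^m$, with $m$ a multiple of $p$. The number $b=\sup_s\mathbb E\|\xi_s\|^m$ satisfies $b\le C\rho^m+C\varepsilon^2b^{1-2/m}$, so $b\le C\rho^m$. The right side of (2.6) is therefore always at most $C\varepsilon^2\rho^{n-2}$.

Applying this to $f\circ\varphi_T$ and to its square, we obtain
$$\mathbb E|f(x_1)-f(\varphi_T\xi_{t_0})|^2\le C\varepsilon^2\rho^{2n-2}.$$
This ends the proof for an equilibrium. For a closed orbit, $\varphi_T\xi_{t_0}=\varphi_{\varepsilon^kU_0}(g(x))$. Replacing this point by $g(x)$ changes $f$ by at most $C\varepsilon^k\rho^{(n-k)_+}\le C\varepsilon\rho^{n-1}$. ∎

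**Lemma 2.6 (A Lyapunov polynomial).** There is a homogeneous polynomial $H$ of degree $p$ such that $H\circ\hat g-H$ is positive away from $0$. Consequently, if $\mathcal N$ is small,
$$H(g(x))\ge H(x)+c\|x\|^p\quad\text{on }\mathcal N.\tag{2.7}$$
If $\Lambda$ is attracting, then $-H\asymp\|\cdot\|^p$.

*Proof.* Split $x_{(l)}$ into its unstable and stable parts for $A_l$, and choose Euclidean norms in which $A_l$ expands the first and contracts the second. Put $H_l=|x_{(l)}^u|^{p/l}-|x_{(l)}^s|^{p/l}$. By (2.5) and Young's inequality,
$$H_l(\hat g x)-H_l(x)\ge c|x_{(l)}|^{p/l}-C\sum_{j<l}|x_{(j)}|^{p/j}.$$
Take $H=\sum_l\eta^lH_l$ with $\eta$ small. Then (2.7) follows, since $H\circ g-H\circ\hat g=O(\|x\|^{p+1})$. ∎

## 3 Minorization and access to the attractor

### 3.1 Uniform absolute continuity

The next statement plays the role of [6, Theorem 4.2]. It holds on the anisotropic scale of the fluctuations, with a constant that does not depend on $\lambda$. Its proof is postponed to Section 6.

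**Proposition 3.1.** There is $T_*\in T_0\mathbb N$ such that, for each multiple $T\ge T_*$ of $T_0$, some open Euclidean ball $\mathcal C$ has the following property. Given $\eta,R>0$, for every large enough $L$ there is $c>0$ such that, for large $\lambda$,
$$P_{T-t_0}\big((\varphi_{t_0}x,i),\ \delta_{L\varepsilon}A\times\{j\}\big)\ge c$$
for all $x\in B_R$, $|t_0|\le R\varepsilon$, $i,j\in E$, and all Borel sets $A\subset\mathcal C$ with $|A|\ge\eta|\mathcal C|$.

From now on the embedded chain is built with $T=2T_*$. By (2.4), the proposition applies, with a larger $R$, to one step of this chain started in $B_R$, whatever the value of $U_0$.

**Corollary 3.2 (Minorization).** For each $R$ there are $c_R\in(0,1)$, $R'$, and probabilities $\mu_\lambda$ on $B_{R'}\times E$ such that
$$\mathbb P_z[z_1\in\cdot\mid U_0]\ge c_R\,\mu_\lambda\qquad\text{for all }z\in B_R\times E.$$

*Proof.* Cut the step into two parts, the second of duration $T_*$. Apply Proposition 3.1 with $\eta=1/8$ to the first part, with a constant $L_1$. Then apply it to the second part started in $\delta_{L_1\varepsilon}\mathcal C$, with a constant $L_2$.

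Fix $j$, and let $m_b$ be the uniform law on $\delta_{L_b\varepsilon}\mathcal C\times\{j\}$ for $b=1,2$. Let $p_b$ be a jointly measurable density, with respect to $m_b$, of the absolutely continuous part of the $b$-th kernel. For some $c>0$ and each starting point, $p_b\ge c$ outside a set of $m_b$-measure at most $1/8$.

By Fubini's theorem, the set
$$A=\big\{y':m_1\{y:p_2(y,y')<c\}\le1/2\big\}$$
satisfies $m_2(A)\ge3/4$. For $y'\in A$ and $z\in B_R\times E$ we have $\int p_1(z,y)p_2(y,y')\,m_1(dy)\ge3c^2/8$. Take $\mu_\lambda=m_2(\cdot\mid A)$. ∎

### 3.2 Leaving saddles and sources

**Proposition 3.3.** If $\Lambda$ is not attracting, it has a neighbourhood $N$ such that, for all $z\in(N\cap M)\times E$,
$$\mathbb P_z\big[X_n\in N\text{ for all integers }n\le C\log\lambda\big]\le1-c.$$

*Proof.* We first show that the embedded chain leaves $\mathcal N$ within $C\log\lambda$ steps with probability at least $c$.

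*Outside $B_R$.* Call step $n$ *good* if $H(x_{n+1})\ge H(x_n)+\frac c2\|x_n\|^p$, with $c$ as in (2.7). If $\|x_n\|\ge\varepsilon$, Lemma 2.5 bounds the conditional probability of a bad step by $C(\varepsilon/\|x_n\|)^2$.

Let $R\ge1$ and $b_n=\max(|H(x_n)|,(R\varepsilon)^p)$. On $\mathcal N\setminus B_R$ we have $\|x_n\|^p\ge cb_n$, so a good step raises $H$ by at least $cb_n$. During a run of good steps in $\mathcal N\setminus B_R$, the ratio $b_n/(R\varepsilon)^p$ thus visits each interval $[2^j,2^{j+1})$ a bounded number of times. Hence the run has at most $C\log\lambda$ steps, and
$$\sum_n(\varepsilon/\|x_n\|)^2\le C/R^2,$$
where the sum may include the starting point of a first bad step.

Fix $R$ large. With probability at least $1/2$, the chain then leaves $\mathcal N\setminus B_R$ by at most $C\log\lambda$ steps, all of them good. If $H(x_0)>\sup_{B_R}H$, it does so by leaving $\mathcal N$.

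*Inside $B_R$.* Some $A_l$ has an unstable direction. If two points differ only by an unstable vector in block $l$, then (2.5) shows that their $\hat g$-orbits are not both bounded. So the ball $\mathcal C$ contains a point with an unbounded orbit, along which $H\to+\infty$ by Lemma 2.6. Choose a ball $A\subset\mathcal C$ and an integer $m$ such that $H\circ\hat g^m\ge2$ on $A$.

Let $h=L\varepsilon$. By Proposition 3.1, $x_1\in\delta_hA$ with probability at least $c(L)$. Lemma 2.5, applied to the coordinates, shows that in bounded sets each step of $\delta_h^{-1}x_n$ follows $\hat g$ up to an $L^2$ error $C/L+o(1)$. Fix $L$ large. Given $x_1\in\delta_hA$, with probability at least $1/2$ we then have
$$H(x_{m+1})\ge(L\varepsilon)^p>\sup_{B_R}H.$$
Together with the previous paragraph, this proves the claim on the embedded chain.

*Conclusion.* Let $N$ be the $\eta$-neighbourhood of $\Lambda$, and work on the event (2.3), with windows of length $2T$. If $X_n\in N$ at integer times, then $X_t$ stays within $C\eta$ of $\Lambda$. Start the embedded chain at a time $t\le T_0$ for which $\varphi_t(X_0)$ is within $C\eta$ of $q$. The map $g$ is Lipschitz and sends the points of $\Lambda$ near $q$ to $q$. Hence all the $x_n$ stay within $C'\eta$ of $q$. For small $\eta$, the chain then cannot leave $\mathcal N$. ∎

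### 3.3 Reaching the attractor

**Proposition 3.4.** At least one critical element is attracting. Suppose that only one is, and let $N$ be a neighbourhood of it. For each $\delta>0$ there is $C$ such that, for all $z\in M\times E$,
$$\mathbb P_z\big[X_n\in N\text{ for all integers }n\in[C\log\lambda,\lambda]\big]\ge1-\delta.$$

*Proof.* Choose small open neighbourhoods $N_b$ of the critical elements, with $\varphi_1(N_b)$ at positive distance from $N_{b'}$ for $b\ne b'$. For non-attracting elements we require Proposition 3.3 to apply. For the attracting one we require $\varphi_1(\overline{N_b})\subset N_b\subset N$. Let $M'=M\setminus\bigcup_bN_b$.

No point of $M'$ is chain recurrent. So each has a neighbourhood that sufficiently fine pseudo-orbits cannot visit twice. By compactness there are $\eta$ and $n_0$ such that every $\eta$-pseudo-orbit has at most $n_0$ terms in $M'$. After decreasing $\eta$, a pseudo-orbit can leave $N_b$ only by entering $M'$, and it cannot leave the neighbourhood of the attractor. By (2.3), $(X_n)_{n\le\lambda}$ is an $\eta$-pseudo-orbit with probability $1-o(1)$.

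By Proposition 3.3, in each block of $C\log\lambda$ units of time, the process visits $M'$ or the neighbourhood of the attractor with conditional probability at least $c/2$. Among a large fixed number of blocks, this happens in more than $n_0$ of them with probability at least $1-\delta/2$. This proves the estimate. If no element were attracting, the same argument would give a contradiction. ∎

## 4 Mixing times

### 4.1 The three regimes

We begin with bounds that only use (A0).

**Proposition 4.1.** We have $c\log\lambda\le\tau_\lambda\le e^{C\lambda}$.

*Proof.* Comparing the densities of the jump paths gives $P_t^\lambda\ge e^{-C\lambda t}P_t^1$ on $M\times E$. By (1.1) for $\lambda=1$, there is a fixed $t$ for which any two laws $P_t^\lambda(z,\cdot)$ are at distance at most $1-\frac12e^{-C\lambda t}$. This gives the upper bound.

Since $\pi_\lambda$ is absolutely continuous, $M$ contains two points $x\ne x'$. They satisfy $|\varphi_nx-\varphi_nx'|\ge ce^{-Cn}$. Iterating Lemma 2.1 gives $\mathbb E|X_n-\varphi_nX_0|\le C\varepsilon e^{Cn}$. For $n\le c\log\lambda$, the laws started from $x$ and $x'$ are therefore at distance $1-o(1)$, which gives the lower bound. ∎

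**Theorem 4.2 (Convergence in total variation: order of the mixing time).** Assume (A0), (A1) and (A2). As $\lambda\to\infty$, exactly one of the following occurs.

1. The only attracting critical element is an equilibrium, and $\tau_\lambda\asymp\log\lambda$.
2. The only attracting critical element is a closed orbit, of index $k$, and $\tau_\lambda\asymp\lambda^k$.
3. Several critical elements are attracting, and $\log\tau_\lambda\asymp\lambda$.

In the second case we can say more. Let $\Delta(v)$ be the total variation distance, on $\mathbb R/T_0\mathbb Z$, between the uniform law and a wrapped Gaussian law of variance $v$. This function is continuous, decreases strictly from $1$ to $0$, and satisfies $\Delta(v)\asymp e^{-2\pi^2v/T_0^2}$.

**Theorem 4.3 (Convergence in total variation: the case of a closed orbit).** In case 2 there is $\sigma^2\in(0,\infty)$ such that
$$\lim_{\lambda\to\infty}\Delta_\lambda(t\lambda^k)=\Delta(\sigma^2t)\qquad\text{for all }t>0.\tag{4.1}$$
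In particular $\tau_\lambda\sim\sigma^{-2}\Delta^{-1}(1/4)\,\lambda^k$. Moreover, the bound
$$\Delta_\lambda(t)\le C\exp(-\alpha t/\lambda^k)\qquad\text{for all }t\ge0\text{ and all large }\lambda$$
holds for some $C$ if $\alpha<2\pi^2\sigma^2/T_0^2$, and for no $C$ if $\alpha>2\pi^2\sigma^2/T_0^2$.

### 4.2 The embedded chain near an attractor

Let $\Lambda$ be attracting, and take for $\mathcal N$ a small sublevel set of $-H$. By (2.7), $g$ maps $\mathcal N$ into its interior. By Lemma 2.1, each step leaves $\mathcal N$ with probability at most $Ce^{-c\lambda}$. When this happens we put the chain back at $q$, and we call $\Pi$ the resulting kernel on $\mathcal N\times E$. Over polynomially many steps this modification has probability $o(1)$, and we use it without further mention.

Put $W=1-H/\varepsilon^p$. Lemmas 2.5 and 2.6 and Young's inequality give $\Pi W\le\gamma W+b$, with $\gamma<1$ and $b$ independent of $\lambda$. By Jensen's inequality, $W^{1/2}$ and $W^{1/4}$ satisfy similar bounds.

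We use Harris' theorem in the form of [11]. Such a drift inequality, together with a minorization on a set $\{W\le R\}$ with $R>2b/(1-\gamma)$, implies geometric convergence in the $W$-weighted norm. The constants depend only on those in the two hypotheses. By Corollary 3.2, $\Pi$ thus has an invariant law $\tilde\pi$ with $\tilde\pi W\le C$, and
$$|\Pi^nf-\tilde\pi f|\le Ce^{-cn}W^\beta\qquad\text{if }|f|\le W^\beta,\quad\beta\in\{\tfrac14,\tfrac12,1\}.\tag{4.2}$$
Since $W\le C\varepsilon^{-p}$, there is $n_1=O(\log\lambda)$ such that
$$\sup_{z\in\mathcal N\times E}\|\Pi^{n_1}(z,\cdot)-\tilde\pi\|_{TV}=o(1).\tag{4.3}$$

*Proof of Theorem 4.2, cases 1 and 3.* In case 1, $S_n=nT$. Proposition 3.4 and (4.3) give $\tau_\lambda\le C\log\lambda$.

In case 3, take disjoint open neighbourhoods of two attractors, each satisfying $\varphi_1(\overline N)\subset N$. By Lemma 2.1, a process started in one of them stays there at all integer times up to $e^{c\lambda}$, with probability $1-o(1)$. Hence $\tau_\lambda\ge e^{c\lambda}$.

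The opposite bounds are in Proposition 4.1, and the three cases are exhaustive by Proposition 3.4. ∎

Case 2 is contained in Theorem 4.3, to which we now turn.

### 4.3 The phase along a closed orbit

For the rest of this section we are in case 2. The drift inequality gives $\mathbb E\|x_n\|\le C(e^{-cn}\|x_0\|+\varepsilon)$. Therefore
$$\mathbb E|S_{n_1}-n_1T|\le C\|x_0\|+C\varepsilon\log\lambda.\tag{4.4}$$

**Lemma 4.4 (Asymptotic equicontinuity).** Let $t>0$, and let $x_\lambda,x'_\lambda\in M$ converge to the same point of $\Lambda$. Then, for all $i,j\in E$,
$$\|P_{t\lambda^k}((x_\lambda,i),\cdot)-P_{t\lambda^k}((x'_\lambda,j),\cdot)\|_{TV}\to0.$$

*Proof.* We first estimate the effect of a shift in time, by Nummelin splitting. Choose $R$ with $\tilde\pi(B_R\times E)\ge1/2$. At each visit to $B_R$, toss a coin with success probability $c_R$. In case of success, draw $z_{n+1}$ from $\mu_\lambda$, independently of $U_n$. Otherwise use the residual kernel given $U_n$. By Corollary 3.2, this does not change the law of $(z_n,U_n)_n$.

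Given the states, the coins and the other $U_n$, the variables $U_n$ of the successful steps are independent and uniform. Let $N\asymp\lambda^k$. By (4.2), (4.3) and Chebyshev's inequality, the first $N$ steps contain at least $c_RN/4$ successes with probability $1-o(1)$.

A sum of $m$ independent uniform variables has a unimodal density bounded by $C/\sqrt m$. Translating it by $b$ thus changes its law by at most $C|b|/\sqrt m$. It follows that, uniformly in $z_0\in\mathcal N\times E$ and $s$,
$$\|\mathrm{Law}(z_N,S_N)-\mathrm{Law}(z_N,S_N+s)\|_{TV}\le C|s|(\lambda^k/N)^{1/2}+o(1).\tag{4.5}$$
Take $N=\lfloor t\lambda^k/(8T)\rfloor$, so that $S_N\le t\lambda^k/4$. The Markov property at $S_N$ gives
$$\|P_u(z,\cdot)-P_{u+s}(z,\cdot)\|_{TV}\le C|s|/\sqrt t+o(1)\tag{4.6}$$
for $z\in\mathcal N\times E$, $u\ge t\lambda^k/2$ and $|s|\le1$.

Now consider the two processes of the statement. After a common time of at most $T_0$, both positions converge to $q$ in probability, and we start their embedded chains. By (4.3), the chains can be coupled to agree at step $n_1$ with probability $1-o(1)$. By (4.4), the two values of $S_{n_1}$ differ by $o(1)$ in probability. We conclude with (4.6). ∎

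**Lemma 4.5 (Phase diffusion).** There are $\sigma^2\in(0,\infty)$ and numbers $T_\lambda=T+O(\varepsilon^k)$ with the following property. If $x_0\to q$ and $NT/\lambda^k\to t>0$, then $S_N-NT_\lambda$ converges in law to a centred Gaussian variable of variance $\sigma^2t$.

*Proof.* Write $S_{n+1}-S_n=T+\varepsilon^k\zeta_n$, where $\zeta_n=U_n-\varepsilon^{-k}\theta(x_n)$. Since $p\ge4k$, we have $|\zeta_n|\le CW(x_n)^{1/4}$. Let $T_\lambda=T+\varepsilon^k\mathbb E_{\tilde\pi}\zeta_0$. By (4.3) and (4.4), we may assume that the chain is stationary.

*Martingale approximation.* Put $f=\frac12-\varepsilon^{-k}\theta$ and $u=\sum_{n\ge0}(\Pi^nf-\tilde\pi f)$. By (4.2), $|u|\le CW^{1/4}$. The variables
$$\zeta_n-\mathbb E\zeta_0+u(z_{n+1})-u(z_n)$$
are martingale differences with bounded fourth moments and with variance
$$s_\lambda^2=\mathrm{Var}\,\zeta_0+2\sum_{n\ge1}\mathrm{Cov}(\zeta_0,\zeta_n).$$
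Their conditional variance is a function of $z_n$ bounded by $CW^{1/2}$. By (4.2), its average over $N$ steps has variance $O(1/N)$. The martingale central limit theorem therefore gives the result, with $\sigma^2=\lim s_\lambda^2/T$, provided this limit exists and is positive.

*Existence of the limit.* Consider one step of the chain, with $\delta_\varepsilon^{-1}x_0$ and $U_0$ converging. By Section 2.2 and Taylor's formula, $\varepsilon^{-k}\theta(x_0)$ and $\delta_\varepsilon^{-1}\xi_{t_0}$ converge too.

Let $y_s=\delta_\varepsilon^{-1}\xi_s$, and apply (2.2) to $\psi\circ\delta_\varepsilon^{-1}$ with $\psi\in C_c^\infty$. The term $\varepsilon^2\chi$ is $O(\varepsilon)$. In mode $i$, the drift is $\sum_jK_{ij}(\varphi_sq)\hat G_s^i\hat G_s^j\psi(y_s)+O(\varepsilon)$. A second corrector, of size $\varepsilon^2$, replaces this drift by its $\nu$-average. Thus $\psi(y_s)-\int^s\hat L_v\psi(y_v)\,dv$ is a martingale up to a uniform error $O(\varepsilon)$, where
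$$\hat L_s=\sum_{i,j}(\nu_iK_{ij})(\varphi_sq)\,\hat G_s^i\hat G_s^j.$$

The symmetric part of $(\nu_iK_{ij})$ is nonnegative. So $\hat L_s$ is the generator of a stochastic differential equation in which the coefficients for each coordinate are polynomials in the coordinates of lower weight. This equation has a unique global solution. By the perturbed test function method [16, Chapter 3], $y$ converges in law to that solution. Hence $\delta_\varepsilon^{-1}x_1$ converges in law, to a limit that does not depend on the initial mode.

By iteration, the finite-dimensional laws of $(\delta_\varepsilon^{-1}x_n,U_n)$ converge whenever the initial law does. The rescaled stationary law converges as well: by (4.2) it is within $Ce^{-cn}$ of the law at step $n$ started from $q$, for every $n$. The fourth moment bound now shows that each covariance in $s_\lambda^2$ converges. These covariances are bounded by $Ce^{-cn}$, so $s_\lambda^2$ converges.

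*Positivity.* If the limit were zero, $S_N-NT_\lambda$ would tend to $0$ in probability. This contradicts (4.5) for a small fixed $s\ne0$. ∎

*Proof of Theorem 4.3.* Identify $\Lambda$ with $\mathbb R/T_0\mathbb Z$, and let $m$ be its uniform law. By Proposition 3.4, the distance from $X_{\lceil\sqrt\lambda\rceil}$ to $\Lambda$ tends to $0$ in probability, uniformly in the starting point. Every limit of the first marginal of $\pi_\lambda$ is thus carried by $\Lambda$. It is $\varphi$-invariant by Lemma 2.1, so it equals $m$.

By the Markov property at time $\lceil\sqrt\lambda\rceil$ and convexity of the distance, (4.1) will follow from
$$\|P_{t_\lambda}(z_\lambda,\cdot)-\pi_\lambda\|_{TV}\to\Delta(\sigma^2t)\tag{4.7}$$
whenever $t_\lambda\sim t\lambda^k$ and the position of $z_\lambda\in M\times E$ converges to a point of $\Lambda$. We pass to subsequences freely.

After a bounded time the position converges to $q$, and we start the embedded chain. Apply Lemma 4.5 with $N=\lfloor t_\lambda/T_\lambda\rfloor$. Since $x_N\to q$ in probability, (2.3) shows that $X_{t_\lambda}$ converges in law to a rotated wrapped Gaussian law on $\Lambda$, of variance $\sigma^2t$. Lower semicontinuity of the total variation distance gives the lower bound in (4.7).

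For the upper bound fix $0<t'<t$. As above, $X_{t_\lambda-t'\lambda^k}$ converges in law to a rotated wrapped Gaussian law $m'$ of variance $\sigma^2(t-t')$. Given any sets $A_\lambda$, put $f_\lambda=P_{t'\lambda^k}(\cdot,A_\lambda)$. By Lemma 4.4 and the Arzelà–Ascoli argument, there is a continuous $f:\Lambda\to[0,1]$ such that, along a subsequence, $f_\lambda(x_\lambda,i)\to f(x)$ whenever $x_\lambda\to x\in\Lambda$. Since $\pi_\lambda(A_\lambda)=\pi_\lambda f_\lambda$,
$$P_{t_\lambda}(z_\lambda,A_\lambda)-\pi_\lambda(A_\lambda)\to m'f-mf\le\Delta(\sigma^2(t-t')).$$
Letting $t'\to0$ proves (4.7), and hence (4.1).

If $\alpha<2\pi^2\sigma^2/T_0^2$, choose $t$ with $2\Delta(\sigma^2t)<e^{-\alpha t}$ and use the submultiplicativity of $2\Delta_\lambda$. If $\alpha>2\pi^2\sigma^2/T_0^2$, the stated bound would contradict (4.1) for large $t$. ∎

## 5 Examples

In the two examples below, $E=\{+,-\}$ and both jump rates equal $\lambda$. The fields are cut off away from $M$.

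### 5.1 Every index occurs

On the annulus $M=\{(x,\vartheta):|x|\le1,\ \vartheta\in\mathbb R/2\pi\mathbb Z\}$, let
$$F^\pm=(-x\pm1)\,\partial_x+(1+x^k)\,\partial_\vartheta.$$
The circle $\{x=1\}$ is accessible. Taking $k$ brackets of $F^+$ with $F^+-F^-=2\partial_x$ shows that the strong bracket condition holds everywhere. The averaged flow has the globally attracting hyperbolic orbit $\{x=0\}$.

For $l\le k$, the space $\mathfrak g_l$ is spanned by $\partial_x$ and the fields $x^{k-j}\partial_\vartheta$, $1\le j\le l$. So the index is $k$, and $\tau_\lambda\asymp\lambda^k$.

In the coordinates $(x,\Theta)$ with $\Theta=\vartheta+x^k/k$, the averaged field is $-x\partial_x+\partial_\Theta$ for every $k$. The averaged flow alone therefore does not determine the exponent.

### 5.2 A single attractor is not enough

On $M=[-1,1]\times[-2,2]$, let
$$F^\pm=(-x\pm1)\,\partial_x+x^2(y-y^3+2x)\,\partial_y.$$
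Three brackets of $F^+$ with $\partial_x$ give $12\,\partial_y$, so the strong bracket condition holds everywhere. The field $F^+$ has a globally attracting equilibrium in $M$, so (A0) holds. The chain recurrent set of the averaged flow is the segment of equilibria $\{x=0\}$. It is chain transitive and attracts all of $M$.

Nevertheless $\log\tau_\lambda\asymp\lambda$. As long as $|x|\le1/8$, the process can leave neither $\{y\ge1/2\}$ nor $\{y\le-1/2\}$. Started from $(0,1)$ or $(0,-1)$, it keeps $|x|\le1/8$ up to time $e^{c\lambda}$ with probability $1-o(1)$, by Lemma 2.1. Without hyperbolicity, a single attractor thus does not imply polynomial mixing.

## 6 Uniform absolute continuity: proof

We prove Proposition 3.1 by working at the scale $h=L\varepsilon$. A suitable change in the speed of the switching clock steers the rescaled process along a prescribed path. At this scale the remaining noise has size $1/L$, while the change of measure has entropy $O(L^2)$, uniformly in $\lambda$. Time stretching has been used for regularity and ergodicity of jump processes by Kulik [15].

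### 6.1 The limiting control system

Consider
$$\dot y=\sum_iv_i(s)\,\hat G_s^i(y),\qquad y(0)=0.\tag{6.1}$$
This system is triangular, so its solutions are global. The following is a variant of the maximal rank argument of control theory [19].

**Lemma 6.1.** There are $T_1$ and piecewise constant controls $v^\omega$ on $[0,T_1]$, affine in $\omega\in\mathbb R^d$, such that the endpoint map $\omega\mapsto y^\omega(T_1)$ has an invertible differential at $0$.

*Proof.* The spaces $\mathcal V_s=\mathrm{span}\{\hat G_t^i:t>s,\ i\in E\}$ are finite-dimensional and decrease with $s$. Since $\mathcal V_{s+T_0}=\hat\varphi_{T_0}^*\mathcal V_s$ has the same dimension as $\mathcal V_s$, they all equal one space $\mathcal V$.

This space contains $\lim h\,\delta_h^*V$ for every $V\in\mathfrak g_1$. The Lie algebra it generates therefore contains $\lim h^{w_j}\delta_h^*e_j$, whose value at $0$ is the $j$-th basis vector. So this algebra has full rank near $0$, and by homogeneity everywhere.

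For a piecewise constant control on an interval $[0,T_1]$, let $J_s$ be the linearized flow along the solution, and put
$$\mathcal R=\mathrm{span}\{J_s^{-1}\hat G_s^i(y(s)):s\le T_1,\ i\in E\}.$$
The derivatives of the endpoint in piecewise constant directions span $J_{T_1}\mathcal R$. Choose $T_1$ and the control so that $\dim\mathcal R$ is maximal. Then no extension of the control enlarges $\mathcal R$.

Let $\mathcal A$ be the space of fields $V$ such that $J_s^{-1}V(y(s))\in\mathcal R$ for all extensions and all $s\ge T_1$. At any time $s\ge T_1$, we can freeze $(y,J)$ by using the zero control. Since $\mathcal V_s=\mathcal V$, this gives $\mathcal V\subset\mathcal A$.

Given $V\in\mathcal A$, freeze from time $s$ to a time $t>s$, then switch on the $i$-th control and differentiate. We obtain $J_s^{-1}[\hat G_t^i,V](y(s))\in\mathcal R$. Hence $[\mathcal V,\mathcal A]\subset\mathcal A$. So $\mathcal A$ contains the whole Lie algebra, and $\mathcal R=\mathbb R^d$. ∎

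Take $T_*\ge T_1+1$ in $T_0\mathbb N$. Fix a multiple $T\ge T_*$ of $T_0$, and extend the controls by zero to $[0,T-1]$. By (2.1), $\sum_i\nu_i(\varphi_sq)\hat G_s^i=0$. Subtracting a multiple of $\nu(\varphi_sq)$ from $v^\omega(s)$, we may thus assume that $\sum_iv_i^\omega=0$ without changing $y^\omega$. Define
$$m_i(s,y)=\partial_h\big|_{h=0}\nu_i(\varphi_s\delta_hy),\qquad u_i^\omega(s)=\frac{v_i^\omega(s)+m_i(s,y^\omega(s))}{\nu_i(\varphi_sq)}.$$
Since $\sum_im_i=0$, we have $\sum_i\nu_i(\varphi_sq)u_i^\omega(s)=0$.

On $[T-1,T]$, continue $y^\omega$ by the equation $\dot y=-\sum_im_i(s,y)\hat G_s^i(y)$. Its flow is complete, because $m_i$ is linear in the coordinates of weight one. The map $\hat\Psi(\omega)=\hat\varphi_T(y^\omega(T))$ is therefore an embedding on a small closed ball $\Omega$ centred at $0$.

We choose for $\mathcal C$ an open ball whose closure lies in $\hat\Psi(\mathrm{int}\,\Omega)$. We also fix an open ball $\mathcal D$ containing all the paths $y^\omega$, $\omega\in\Omega$.

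### 6.2 Changing the clock

Let $L\ge\max(R,1)$ and $h=L\varepsilon$. Let $(I_s)_{0\le s\le T}$ be the Markov chain started at $i$ with rates $\lambda a^0(s,\cdot,\cdot)$, where
$$a^0(s,\cdot,\cdot)=\big(a(\varphi_sq,\cdot,\cdot)-C_1h^2\big)_+.$$
The constant $C_1$ is chosen in Section 6.4, and serves to handle vanishing rates. For small $h$ these rates are uniformly irreducible. The associated $\nu^0(s)$ and $K^0(s)$ are uniformly Lipschitz in $s$, and $\nu^0(s)=\nu(\varphi_sq)+O(h^2)$. Looking at the last $1/\lambda$ units of time, we also get $\mathbb P[I_T=j]\ge c_0$, with $c_0$ independent of $L$.

Define a lag $\ell$ by
$$\ell(0)=t_0/h,\qquad\dot\ell=u^\omega_{I_s}(s)\ \text{ on }[0,T-1],\qquad\dot\ell=-\ell(T-1)\ \text{ on }[T-1,T].$$
Both $\ell$ and $\dot\ell$ are bounded independently of $L$. For every $\omega$, the map $t(s)=s+h\ell(s)$ is an increasing bijection from $[0,T]$ onto $[t_0,T]$.

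Put $Y^\omega_{t(s)}=I_s$. Let $X^\omega$ be the trajectory driven by $Y^\omega$ and started from $\varphi_{t_0}x$ at time $t_0$. Then $y(s)=\delta_h^{-1}\varphi_{-t(s)}(X^\omega_{t(s)})$ solves
$$\dot y=h^{-1}(1+h\dot\ell)\,G^{I_s}_{t(s),h}(y),\qquad y(0)=\delta_h^{-1}x.\tag{6.2}$$
We multiply the right side by a fixed smooth function with compact support, equal to $1$ on $\mathcal D$. This changes nothing until $y$ leaves $\mathcal D$.

**Lemma 6.2.** Uniformly in $\omega\in\Omega$, $x$, $t_0$ and $i$, and with $C$ independent of $L$,
$$\mathbb E\sup_{s\le T}|y(s)-y^\omega(s)|^2\le C\,\frac{1+R^2}{L^2}+o(1),\qquad\mathbb E|\partial_\omega y(T)|^{2d}\le C.$$

*Proof.* Let $\zeta(s)=(y(s),\ell(s),\ell(s\wedge(T-1)))$. Write its equation as
$$\dot\zeta=h^{-1}b(s,\zeta,\omega,I_s)+\bar b(s,\zeta,\omega),$$
where $b$ is centred under $\nu^0(s)$. By (2.1), before the cutoff and for $s<T-1$, the $y$-component of $\bar b$ is
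$$\sum_i\Big(\nu_i^0(s)u_i^\omega(s)+\frac{\nu_i^0(s)-\nu_i(\varphi_{s+h\ell}\,\delta_hy)}{h}\Big)G^i_{s+h\ell,h}(y).$$
For $s>T-1$, replace $u_i^\omega$ by $-\ell(T-1)$.

Thus $b$, $\bar b$ and their derivatives in $(\zeta,\omega)$ are bounded uniformly for small $h$. The function $b$ and its derivatives are also uniformly Lipschitz in $s$ on each of finitely many fixed intervals. As $h\to0$, $\bar b$ converges uniformly, and by the definition of $u^\omega$ the path $(y^\omega,0,0)$ solves the limiting equation.

Recall that $\lambda h^2=L^2$. On each of the intervals, the corrected process $\zeta+(\lambda h)^{-1}K^0b$ has drift $\bar b+O(L^{-2})$, and its martingale part has bracket $O(L^{-2})$. The correction itself is $o(1)$, and $\zeta(0)=O(R/L)$. Doob's and Gronwall's inequalities give the first estimate.

The matrix $J=\partial_\omega\zeta$ solves
$$\dot J=h^{-1}(\partial_\zeta b\,J+\partial_\omega b)+\partial_\zeta\bar b\,J+\partial_\omega\bar b,\qquad J(0)=0.$$
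For $f=(1+|J|^2)^d$ this gives $\dot f=h^{-1}f_1+O(f)$, where $f_1$ is centred under $\nu^0(s)$ and
$$|f_1|+|\partial_sf_1|+|\partial_\zeta f_1|+(1+|J|)|\partial_Jf_1|\le Cf.$$
The process $f+(\lambda h)^{-1}K^0f_1$ is comparable to $f$, and its drift is at most $C(1+L^{-2})f$. Gronwall's inequality on each interval gives the second estimate. ∎

### 6.3 Covering the target

Consider the random $C^1$ map $\Psi(\omega)=\delta_h^{-1}\varphi_T\delta_h(y(T))$ on $\Omega$. By Lemma 6.2, it is bounded in probability in $W^{1,2d}(\Omega)$. It tends to $\hat\Psi$ in $L^2(\Omega)$, in probability, when first $\lambda$ and then $L$ tend to infinity. Since $W^{1,2d}(\Omega)$ embeds compactly in $C^0(\Omega)$, the convergence also holds in the uniform norm.

By the homotopy invariance of the degree, the image of a map close enough to $\hat\Psi$ contains $\mathcal C$. So there is $C_2$, independent of $L$, such that for large $L$ and then large $\lambda$, with probability at least $1-c_0/2$,
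$$\Psi(\Omega)\supset\mathcal C\qquad\text{and}\qquad\int_\Omega|\det D\Psi|^2\le C_2.$$
On this event, the area formula and the Cauchy–Schwarz inequality give $|A|^2\le C_2|\Psi^{-1}A|$ for all Borel sets $A\subset\mathcal C$. If $|A|\ge\eta|\mathcal C|$, then
$$\int_\Omega\mathbb P[\Psi(\omega)\in A,\ I_T=j]\,d\omega\ge\frac{c_0\eta^2|\mathcal C|^2}{2C_2}.$$

By Lemma 6.2, the probability that $y$ leaves $\mathcal D$ is arbitrarily small for large $L$. Hence, for some deterministic $\omega\in\Omega$ and some $c_1=c_1(\eta)>0$,
$$\mathbb P\big[X_T^\omega\in\delta_hA,\ Y_T^\omega=j,\ y\text{ stays in }\mathcal D\big]\ge c_1.\tag{6.3}$$

### 6.4 Back to the original process

Fix this $\omega$. The inverse time change $s(t)$ is determined by the past of $Y^\omega$. The jump intensities of $Y^\omega$ at time $t=t(s)$ are $\lambda a'$, where $a'=a^0(s,\cdot,\cdot)/(1+h\dot\ell(s))$. We compare them with the true intensities $\lambda a$, where $a=a(X^\omega_t,\cdot,\cdot)$.

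While $y\in\mathcal D$, we have $|X^\omega_t-\varphi_sq|\le Ch$, with $C$ independent of $C_1$. The square root of a smooth nonnegative function is locally Lipschitz, so
$$\big|\sqrt a-\sqrt{a(\varphi_sq,\cdot,\cdot)}\big|\le C_3h.$$
Take $C_1=4C_3^2$. Then $a'>0$ implies $a(\varphi_sq,\cdot,\cdot)\le4a$. In all cases, therefore, $a'\le8a$ and $|\sqrt{a'}-\sqrt a|\le Ch$. It follows that
$$a'\log(a'/a)-a'+a\le C\big(\sqrt{a'}-\sqrt a\big)^2\le Ch^2.$$

Let $\mathbf P$ be the law of the original process on $[t_0,T]$. Let $\mathbf P'$ be the law of the process that uses the intensities $\lambda a'$ until $y$ leaves $\mathcal D$, and the true ones afterwards. By Girsanov's formula for jump processes,
$$\mathrm{Ent}(\mathbf P'\mid\mathbf P)\le C\lambda h^2=CL^2.$$
By (6.3), the event $\mathcal E=\{X_T\in\delta_hA,\ Y_T=j\}$ satisfies $\mathbf P'(\mathcal E)\ge c_1$. The entropy inequality gives
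$$\mathbf P(\mathcal E)\ge\exp\Big(-\frac{CL^2+\log2}{c_1}\Big).$$
This bound does not depend on $\lambda$, which proves Proposition 3.1. ∎
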